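\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\git}{/\!\!/}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\diag}{{\rm diag}}

\title[Fano complete intersections in quotients]{On Fano complete intersections in quotients of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A representation $V$ of a semisimple group $H$ gives rise to a projective variety $Y=\BP(V)\git H$, which is usually singular. Ottem and Rennemo obtained the first Fano manifolds with torsion in $H^3$ as complete intersections in such a quotient, with $H=\SO_4$. We determine all the pairs $(H,V)$ for which $Y$ contains a smooth Fano complete intersection, when the irreducible summands of $V$ are nontrivial and have multiplicity at least $4\dim H$. There are exactly four series. We deduce that the series of Ottem and Rennemo is the only one with torsion in $H^3$.
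\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over the complex numbers. Many Fano manifolds are obtained by cutting a larger variety with divisors of small degree. The larger variety need not be smooth: it is enough to use so many divisors that its singularities are avoided. But each divisor lowers the anticanonical class, and it is unclear when one can avoid the singularities and remain Fano. This paper treats that question for quotients of projective spaces by semisimple groups.

The question has a bearing on rationality. The torsion subgroup of $H^3(X,\Z)$ is a stable birational invariant of a smooth projective variety $X$, introduced by Artin and Mumford \cite{AM}. It equals the Brauer group when $X$ is Fano. Beauville asked whether it vanishes for all Fano manifolds, and Ottem and Rennemo \cite{OR} showed that it can be $\Z/2$. Their examples are linear sections of a double symmetric determinantal locus (cf. \cite{HT}), which is the quotient of $\BP((\C^4)^{\oplus m})$ by $\SO_4$. They also checked that general linear sections give no Fano manifold if $\SO_4$ is replaced by $\SO_r$, with $r\geq 6$ even. The torsion comes from the fundamental group of $\SO_4$, so one may hope to obtain other groups, in particular groups of odd order, from other quotients.

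Let $H\subset\GL(V)$ be a nontrivial connected semisimple group and let
$$Y=\BP(V)\git H={\rm Proj}\,\C[V]^H.$$
We call $V$ {\em large} if $V^H=0$ and each irreducible representation occurring in $V$ has multiplicity at least $4\dim H$. Thus $W^{\oplus m}$ is large for every faithful representation $W$ without trivial summand and every $m\geq 4\dim H$. By a {\em smooth complete intersection} in $Y$ we mean an intersection $X=D_1\cap\dots\cap D_c$ of $c\geq 0$ effective Weil divisors, contained in the regular locus of $Y$, which is smooth of codimension $c$ and has positive dimension. If the $D_i$ are Cartier, the inclusion in the regular locus follows from the other conditions. Our main result extends the computation of \cite{OR} to all groups and all large representations.

\begin{theorem}\label{t.main}
Let $V$ be a large representation of $H$. Then $\BP(V)\git H$ contains a smooth Fano complete intersection if and only if the pair $(H,V)$ is isomorphic to one of the following:
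\begin{itemize}
\item[(i)] $H=\SL_a\times\SL_b$ and $V=(\C^a\otimes\C^b)^{\oplus m}$, with $a,b\geq1$ coprime;
\item[(ii)] $H=\Sp_4$ and $V=(\C^4)^{\oplus m}$;
\item[(iii)] $H=\SL(A)\times\SL(B)$ and $V=A^{\oplus m_1}\oplus B^{\oplus m_2}$, with $\dim A=\dim B=2$ and $0\leq m_1-m_2\leq 2$;
\item[(iv)] $H=\SO_4$ and $V=(\C^4)^{\oplus m}$.
\end{itemize}
\end{theorem}

In case (i) the quotient is already smooth. It is a moduli space of Kronecker modules, and a Grassmannian if $a=1$. In case (ii) it is the variety of skew-symmetric matrices of rank at most $4$, and in case (iii) the join of two Grassmannians of lines. In case (iv) it is a double cover of the variety of symmetric matrices of rank at most $4$.

The last three cases have a common explanation. Consider a subspace $U\subset V$ which is an eigenspace of a non-scalar element of $H$ and whose weights surround the origin. Its image in $Y$ consists of singular points, and about $\dim U$ equations are needed to avoid it. These equations have degree at least $2$, while the Fano condition bounds the sum of their degrees by $\dim V$. So $U$ can fill at most about one half of $V$, and in the limiting case almost all equations must be quadrics. We will see that this limiting case forces the weights of $V$ to be the four vertices of a square, which leads to (ii), (iii) and (iv).

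The use of points with stabilizer in a maximal torus to detect singularities of a quotient goes back to Kac, Popov and Vinberg \cite{KPV}. Representations on which the maximal torus has no strictly semistable point were recently studied in \cite{KLTW}. Here singularities are allowed, and we need to measure them.

Smooth complete intersections in $Y$ approximate a classifying space, as in the construction of Godeaux and Serre (cf. \cite{T}, \cite{OR}). Together with Theorem \ref{t.main}, this gives our second result.

\begin{theorem}\label{t.torsion}
Let $V$ be a large representation of $H$ and let $X\subset\BP(V)\git H$ be a smooth complete intersection of dimension at least $3$. Then ${\rm Tors}\,H^3(X,\Z)\simeq\pi_1(H)$. If $X$ is Fano, this group is $\Z/2$ in case {\rm (iv)} of Theorem \ref{t.main} and is trivial otherwise. In particular, it never contains an element of order greater than $2$.
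\end{theorem}

Every finite abelian group is the fundamental group of a semisimple group, so the restriction is entirely due to the Fano condition. Allowing a trivial canonical bundle changes very little: the only new pairs are those of type (iii) with $m_1-m_2=3$.

We do not decide whether some Fano manifold has odd torsion in $H^3$. Theorem \ref{t.torsion} excludes only the construction above. In particular it says nothing about small multiplicities, about quotients of weighted projective spaces, or about zero loci of sections of vector bundles.

\begin{remark}
Theorem \ref{t.main} needs some assumption on the multiplicities. For instance $\BP(\C^n\oplus\C^n)\git\SO_n\simeq\BP^2$ for all $n\geq3$. From now on $V$ is always large, and we write $v=\dim V$ and $h=\dim H\geq 3$.
\end{remark}

\section{Reduction to a problem on weights}

Let $G=H\cdot\C^*\subset\GL(V)$. We denote by $q:V\to V\git H$ the affine quotient and by $V^{ss}$ the complement of the null cone. The natural map $\pi:V^{ss}\to Y$ is a good quotient by $G$. Let $V^\circ\subset V^{ss}$ be the set of points which have a closed $H$-orbit and a trivial stabilizer in $G$, and let $Y^\circ=\pi(V^\circ)$. By Luna's slice theorem \cite{L}, the set $Y^\circ$ is open, $V^\circ=\pi^{-1}(Y^\circ)$, and $V^\circ\to Y^\circ$ is a principal $G$-bundle.

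Statements like the next one are familiar for multiples of a representation, see \cite{KR}. We give a proof adapted to our bound.

\begin{lemma}\label{l.regular}
The complements of $V^\circ$ in $V$ and of $Y^\circ$ in $Y$ have codimension at least $3$. Moreover $Y^\circ$ is the regular locus of $Y$.
\end{lemma}

\begin{proof}
Fix a maximal torus $T\subset H$. By the Hilbert--Mumford criterion, a point which is not $H$-stable lies in $H\cdot V_{\lambda\geq0}$ for a nontrivial one-parameter subgroup $\lambda$ of $T$, where $V_{\lambda\geq 0}$ is the sum of the spaces of nonnegative $\lambda$-weight. There are finitely many such subspaces, each of codimension at least $4h$. The fixed space of an element $g\neq1$ of $G$ also has codimension at least $4h$. Since $\dim G=h+1$, we get ${\rm codim}(V\setminus V^\circ)\geq 3h-1$. As $\dim Y=v-h-1$, it follows that ${\rm codim}(Y\setminus Y^\circ)\geq 2h-2\geq3$.

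Clearly $Y^\circ$ is smooth. Conversely, let $y$ be a smooth point of $Y$. Let $K\subset G$ be the stabilizer of a point of the closed orbit over $y$, and let $N$ be the slice representation of the reductive group $K$. By \cite{L} the cone $N\git K$ is smooth at its vertex, so it is an affine space. Let $N^\circ\subset N$ be the union of the closed free orbits. The complements of $N^\circ$ in $N$ and of $N^\circ/K$ in $N\git K$ are cones, and they have codimension at least $3$ by \cite{L} and the first part of the proof. Hence $N^\circ$ and $N^\circ/K$ are $4$-connected, and $\pi_i(K)=0$ for $i\leq3$. A connected and simply connected reductive group is semisimple, and the rank of its $\pi_3$ is the number of its simple factors. Thus $K$ is trivial and $y\in Y^\circ$.
\end{proof}

Let $D$ be an effective Weil divisor on $Y$. By Lemma \ref{l.regular}, its pull-back to $V^\circ$ is defined by a polynomial $f$ on $V$, unique up to a scalar. This polynomial is a semi-invariant of $G$, that is, a homogeneous $H$-invariant, and the support of $D$ is the zero set of $f$ in $Y$. We call $\deg f$ the degree of $D$. Since $V^H=0$, a nonzero divisor has degree at least $2$.

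\begin{lemma}\label{l.canonical}
Let $X\subset Y$ be a smooth complete intersection of divisors of degrees $d_1,\dots,d_c$. Then $K_X$ is anti-ample, trivial or ample according as $\sum_i d_i-v$ is negative, zero or positive.
\end{lemma}

\begin{proof}
A character of $G$ is determined by its degree $d$ on $\C^*$. It defines a line bundle $\sO(d)$ on $Y^\circ$, which is ample if $d>0$. The determinant of the adjoint representation of $G$ is trivial, and $\det V$ has degree $v$. So $K_{Y^\circ}=\sO(-v)$, and $K_X=\sO(\sum_i d_i-v)|_X$ by adjunction.
\end{proof}

Weights will be taken with respect to $T$. By a {\em positive relation} among some vectors we mean a linear relation in which each of them has a positive coefficient.

\begin{definition}
Let $U\neq 0$ be a sum of weight spaces of $V$. We say that $U$ is
\begin{itemize}
\item {\em balanced} if there is a positive relation among its weights;
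\item {\em special} if it is balanced and fixed pointwise by a nontrivial element of $T\cdot\C^*$;
\item {\em isotropic} if $\omega+\omega'\neq0$ for any two weights $\omega,\omega'$ of $U$, distinct or not.
\end{itemize}
\end{definition}

A balanced eigenspace of a non-scalar element of $T$ is special. An invariant quadratic form vanishes on every isotropic subspace. Since $V$ is large, each of its weight spaces has dimension at least $4h$.

In the following lemma we produce a closed orbit as a sum of weight vectors, in the manner of Dadok and Kac \cite{DK}.

\begin{lemma}\label{l.dimension}
If $U$ is balanced, then $\dim\overline{q(U)}\geq\dim U-h$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_j W_j^{\oplus m_j}$ with the $W_j$ irreducible and pairwise non-isomorphic. Then $U=\bigoplus_jU_j^{\oplus m_j}$ with $U_j\subset W_j$. Let $\mathfrak k\subsetneq\mathfrak h={\rm Lie}(H)$ be the annihilator of $U$. Choosing them one at a time, we find at most $h$ weight vectors in the spaces $U_j$ whose common annihilator is $\mathfrak k$. As $U$ is balanced, the opposite of the sum of their weights is a nonnegative combination of weights of $U$. By Carath\'eodory's theorem, at most $h$ weights are needed. We thus obtain weight vectors $u_1,\dots,u_r$ in the $U_j$, with $r\leq2h$, whose common annihilator is $\mathfrak k$ and whose weights $\omega_1,\dots,\omega_r$ satisfy a positive relation.

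Since $m_j\geq 2h$, we can place the $u_i$ in pairwise distinct irreducible summands of $V$. Choose a Hermitian product, invariant under a maximal compact subgroup of $H$, for which distinct summands are orthogonal and so are distinct weight spaces. Rescale the $u_i$ so that $\sum_i\|u_i\|^2\omega_i=0$, and put $u=\sum_iu_i\in U$. The expression
$$\langle\xi u,u\rangle=\sum_i\langle\xi u_i,u_i\rangle$$
vanishes for $\xi\in{\rm Lie}(T)$ by our choice of norms, and for a root vector $\xi$ because $\xi$ shifts the weights. By the Kempf--Ness theorem \cite{KN}, the orbit $Hu$ is closed. Its dimension is $h-\dim\mathfrak k$.

Let $u'\in U$ satisfy $q(u')=q(u)$. Then $Hu\subset\overline{Hu'}$, while $\dim Hu'\leq h-\dim\mathfrak k$ because $\mathfrak k$ kills $u'$. Hence $u'\in Hu$. So $q|_U$ has a nonempty fiber of dimension at most $h$, which proves the lemma.
\end{proof}

\begin{proposition}\label{p.inequality}
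Assume that $Y$ contains a smooth complete intersection $X$ whose canonical bundle is not ample. Then for every special subspace $U$ and every special isotropic subspace $U'$ we have
\begin{align}
2\dim U&\leq v+2h,\label{e.one}\\
2\dim U+\dim U'&\leq v+3h.\label{e.two}
\end{align}
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_c$ be the invariants defining $X$, of degrees $d_1,\dots,d_c$. A special subspace $U$ does not meet $V^\circ$, so the projectivization of the cone $\overline{q(U)}$ lies in $Y\setminus Y^\circ$. It is disjoint from $X$ by Lemma \ref{l.regular}. Hence the only common zero of the $f_i$ on this cone is its vertex. By Lemma \ref{l.dimension}, at least $\dim U-h$ of the $f_i$ do not vanish identically on $U$.

In particular $c\geq\dim U-h$. The same argument applied to $U'$ shows that at least $\dim U'-h$ of the $f_i$ have degree $3$ or more. Finally $d_i\geq2$ for all $i$, and $\sum_id_i\leq v$ by Lemma \ref{l.canonical}. Both inequalities follow.
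\end{proof}

We will call $V$ {\em admissible} if \eqref{e.one} and \eqref{e.two} hold for all such $U$ and $U'$. To find balanced subspaces, we will use the following criterion throughout.

\begin{lemma}\label{l.balanced}
Let $H'\subset H$ be a connected semisimple subgroup normalized by $T$, and let $\mathfrak a\subset{\rm Lie}(T)$ be the common kernel of its roots. A nonzero $H'$-stable sum of weight spaces is balanced if and only if the restrictions of its weights to $\mathfrak a$ satisfy a positive relation. In particular it is balanced if $H'$ has maximal rank.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, take a combination of the weights, with positive coefficients, which vanishes on $\mathfrak a$. Its average under the Weyl group of $H'$ again has positive coefficients. This average vanishes on $\mathfrak a$ and on the coroots of $H'$, so it is zero.
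\end{proof}

\section{Special subspaces of half dimension}

In this section we deal with the limiting case described in the introduction.

\begin{lemma}\label{l.cross}
Assume that $V$ is admissible and has a special subspace of dimension at least $v/2$. Then the nonzero weights of $V$ are $\pm e_1,\dots,\pm e_\ell$ for some basis $e_1,\dots,e_\ell$ of ${\rm Lie}(T)^*$.
\end{lemma}

\begin{proof}
By \eqref{e.two}, a special isotropic subspace would have dimension at most $3h$, so there is none. In particular the given special subspace is not isotropic, and $V$ has weights $\omega$ and $-\omega$ (possibly with $\omega=0$).

Let $\{\omega_1,\dots,\omega_r\}$ be a minimal set of weights satisfying a positive relation $\sum_ia_i\omega_i=0$. By minimality this is the only linear relation among them, up to a scalar. We take the $a_i$ to be integers with greatest common divisor $1$, and we claim that $d=\sum_ia_i$ is at most $2$.

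Suppose that $d\geq3$ and let $U'$ be the sum of the weight spaces of the $\omega_i$. It is balanced. It is also isotropic, as a relation $\omega_i+\omega_j=0$ would be an integral multiple of the given one. The torus $T\cdot\C^*$ acts on $U'$ through the characters $(\omega_i,1)$, which are linearly independent. Its character
$$(\omega,1)+(-\omega,1)=(0,2)=\sum_i\frac{2a_i}{d}\,(\omega_i,1)$$
is not an integral combination of them. So the $(\omega_i,1)$ have a nontrivial common kernel and $U'$ is special. This contradiction proves the claim.

Therefore every minimal set as above is $\{0\}$ or a pair of opposite weights. The space $V$ is balanced by Lemma \ref{l.balanced}, and a positive relation is a nonnegative combination of minimal ones. So every weight belongs to a minimal set, and the set of weights is symmetric. Choose one weight $e_i$ from each pair of nonzero opposite weights. If the $e_i$ were dependent, a minimal dependent subset would become, after changing signs, a minimal set of a forbidden kind. Hence the $e_i$ are independent. They span ${\rm Lie}(T)^*$ because $V$ is faithful.
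\end{proof}

\begin{proposition}\label{p.half}
Assume that $V$ is admissible and has a special subspace of dimension at least $v/2$. Then $(H,V)$ is as in case {\rm (ii)} or {\rm (iv)} of Theorem \ref{t.main}, or as in case {\rm (iii)} with some $m_1\geq m_2$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{l.cross}. If $\ell=1$, then $V$ is $(\C^2)^{\oplus m}$ or $(S^2\C^2)^{\oplus m}$, with $m\geq 12$. The first has no special subspace. In the second, the two nonzero weight spaces span a special subspace of dimension $2m$. Then \eqref{e.one} reads $4m\leq 3m+6$, which is false.

So $\ell\geq2$. Let $v_i$ be the sum of the dimensions of the weight spaces of $\pm e_i$. The sum of the other weight spaces is balanced and is fixed by a one-parameter subgroup of $T$. By \eqref{e.one} we get $v_i\geq v/2-h$. Hence $v-v_1-v_2\leq2h$, which leaves no room for another weight space. Thus $\ell=2$ and the only weights are $\pm e_1,\pm e_2$.

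The order of the Weyl group now divides $8$, so $H$ has type $C_2$ or $A_1\times A_1$. In type $C_2$, every orbit of nonzero weights has at least four elements. Each summand of $V$ is therefore minuscule, and we are in case (ii). In type $A_1\times A_1$, let $A$ and $B$ be the natural representations of the two factors. The only possible summands are $A$, $B$ and $A\otimes B$. As there are four weights in all, either $V$ is a multiple of $A\otimes B$, which is case (iv), or $V=A^{\oplus m_1}\oplus B^{\oplus m_2}$.
\end{proof}

\section{Representations with small special subspaces}

Throughout this section, $V$ is admissible and all its special subspaces have dimension less than $v/2$.

\subsection{Restriction to a simple factor}

Let $S$ be the universal cover of a simple factor of $H$, and let $Z$ be its center. The subspaces that we consider will be eigenspaces of elements in the maximal torus of $S$. They are stable under the other simple factors of $H$, so by Lemma \ref{l.balanced} only their $S$-weights matter in deciding whether they are balanced. Each irreducible $S$-module occurring in $V$ has multiplicity at least $4h$.

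\begin{lemma}\label{l.center}
\begin{itemize}
\item[(1)] The number of characters of $Z$ occurring in $V$ is not equal to $2$.
\item[(2)] The elements of $Z$ of $2$-power order act on $V$ by scalars.
\item[(3)] $S\simeq\SL_n$ for some $n$.
\end{itemize}
\end{lemma}

\begin{proof}
No element of $Z$ has exactly two eigenvalues on $V$. Otherwise its larger eigenspace, being an $H$-submodule, would be special of dimension at least $v/2$. This gives (1). If (2) failed, there would be a non-scalar $z\in Z$ with $z^2$ scalar, which is excluded for the same reason.

An involution in the maximal torus of $S/Z$ lifts to an element $s\in S$ of $2$-power order. By (2), $s^2$ acts by a scalar, whereas $s$ does not. So $s$ has two eigenspaces, and
\begin{equation}\label{e.split}
V=V^+\oplus V^-,\qquad\dim V^+\geq v/2,\qquad V^+\text{ is not balanced}.
\end{equation}
If $S$ is not of type $A$, some simple root has coefficient $2$ in the highest root. By Borel and de Siebenthal \cite{BS}, the corresponding involution centralizes a semisimple subgroup of maximal rank. Then $V^+$ is balanced by Lemma \ref{l.balanced}, a contradiction.
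\end{proof}

\begin{proposition}\label{p.factor}
As a representation of $S=\SL_n$, the space $V$ is a multiple of $\C^n$ or a multiple of its dual.
\end{proposition}

\begin{proof}
Put $a=\lfloor n/2\rfloor$. We apply \eqref{e.split} to a lift $s$ of the class of $\diag(-I_a,I_{n-a})$. The eigenvalues on $V$ of
$$\lambda=\diag(I_a,0)-\tfrac an I_n\in\mathfrak{sl}_n$$
will be called levels. The space $V^+$ is stable under $\SL_a\times\SL_{n-a}$ and is not balanced. By Lemma \ref{l.balanced}, its levels are not all zero and do not take both signs. The automorphism $g\mapsto{}^tg^{-1}$ changes the sign of $\lambda$, so we may assume that all the levels of $V^+$ are nonnegative and that one is positive.

Let $M$ be an irreducible $S$-submodule of $V$. Its levels form an unbroken string $-\alpha,-\alpha+1,\dots$, and $s$ takes opposite values on consecutive levels. As $V^+$ has no negative level, we get $\alpha\leq1$. Moreover the lowest level of $M$ lies in $V^-$ if $M$ is nontrivial. The number $\alpha$ is an additive function of the highest weight, and
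\begin{equation}\label{e.alpha}
\alpha(\wedge^i\C^n)=\begin{cases}ia/n&\text{if } i\leq n-a,\\ (n-i)(n-a)/n&\text{if } i\geq n-a.\end{cases}
\end{equation}

Assume first that $n$ is even. Then $\alpha(\wedge^i\C^n)=\min(i,n-i)/2$, the levels of $M$ are symmetric about $0$, and $-I_n$ acts on $M$ by $(-1)^{2\alpha}$. If $\alpha$ is $0$ or $1$, then $M\cap V^+$ lies in level $0$. Since $V^+$ has a positive level, $\alpha=1/2$ for some $M$, and hence for all $M$ by Lemma \ref{l.center}(2). So every $M$ is $\C^n$ or its dual, and we conclude by Lemma \ref{l.center}(1).

Assume now that $n=2a+1$, so that $s=(-1)^a\diag(-I_a,I_{a+1})$. The following table lists, by \eqref{e.alpha}, all the nontrivial modules with $\alpha\leq1$. It also gives the eigenvalue $\varepsilon$ of $s$ on their lowest level.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
M&\C^n&(\C^n)^*&S^2\C^n&\wedge^2\C^n&\mathfrak{sl}_n&S^3\C^3\ (n=3)\\
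\hline
n\alpha&a&a+1&2a&2a&2a+1&3\\
\hline
\varepsilon&(-1)^a&(-1)^{a+1}&1&1&-1&-1\\
\hline
\end{array}
$$
All nontrivial summands of $V$ have the same $\varepsilon$, namely the eigenvalue of $s$ on $V^-$. Among $\C^n$ and its dual, let $E$ be the one with $\varepsilon=1$. Let $t$ be the multiplicity of the trivial $S$-module in $V$.

\smallskip
{\em Case $\varepsilon=-1$.} The possible nontrivial summands are $E^*$, $\mathfrak{sl}_n$ and $S^3\C^3$, and $Z$ acts trivially on the last two. If $E^*$ occurs, then $V$ is a multiple of $E^*$ by Lemma \ref{l.center}(1). Otherwise $S^3\C^3$ must occur, since $V^+$ has a positive level. Then $n=3$ and
$$V=(S^3\C^3)^{\oplus x}\oplus\mathfrak{sl}_3^{\oplus y}\oplus\C^{\oplus t},\qquad v=10x+8y+t,\qquad x\geq4h.$$
The space $V^-$ has levels $\pm1$ and dimension $6x+4y$. The subspace of level $0$ has dimension $3x+4y+t$. Both are special; let $U$ be the larger one. Let $\zeta$ be a primitive cube root of unity and let $U'$ be the $\zeta$-eigenspace of $\diag(1,\zeta,\zeta^2)$. Its $S$-weights are three roots with sum zero, so $U'$ is special and isotropic. Its dimension is $3x+3y$. Hence
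$$2\dim U+\dim U'\geq 12x+11y+t\geq v+2x>v+3h,$$
which contradicts \eqref{e.two}.

\smallskip
{\em Case $\varepsilon=1$.} Here
$$V=E^{\oplus x}\oplus(S^2\C^n)^{\oplus y}\oplus(\wedge^2\C^n)^{\oplus z}\oplus\C^{\oplus t}.$$
For $n=3$ we have $E=\wedge^2\C^3$ and we take $z=0$. If $y=z=0$, then $t=0$ by Lemma \ref{l.center}(1) and we are done. So suppose that $y+z\geq 4h$.

Let $U$ be the fixed space of $\diag(-I_2,I_{n-2})$. It is stable under $\SL_2\times\SL_{n-2}$, and $\diag(I_2,0)-\frac2nI_n$ has the eigenvalues $2-\frac4n>0$ and $-\frac4n<0$ on it. Hence $U$ is special. Its codimension is $2x+2(n-2)(y+z)$, so that
\begin{equation}\label{e.excess}
0>2\dim U-v=t+(n-4)x+\frac{n^2-7n+16}{2}\,y+\frac{n^2-9n+16}{2}\,z.
\end{equation}
This is impossible for $n\geq7$.

If $n=3$, the center $Z$ acts on $E$ and on $S^2\C^3$ by the same character of order $3$. So $t=0$ by Lemma \ref{l.center}(1), and $U$ is isotropic. But $3\dim U-v=6y>3h$, which contradicts \eqref{e.two} for $U'=U$.

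If $n=5$ and $t=x=0$, then $Z$ acts on $V$ by a character of order $5$, so $U$ is again isotropic. Now $3\dim U-v=12y+2z>3h$, and \eqref{e.two} fails. If $n=5$ and $t+x>0$, the submodule $(S^2\C^5)^{\oplus y}\oplus(\wedge^2\C^5)^{\oplus z}$ is a proper eigenspace of a generator of $Z$. It is therefore special, which gives $15y+10z<t+5x$ and in particular $2z<t+x$. This contradicts \eqref{e.excess}, whose right hand side is $t+x+3y-2z$.
\end{proof}

\subsection{Tensor products of natural representations}

\begin{proposition}\label{p.kronecker}
Under the assumptions of this section, $(H,V)$ is as in case {\rm (i)} of Theorem \ref{t.main}.
\end{proposition}

\begin{proof}
By Proposition \ref{p.factor}, the universal cover of $H$ is $\SL_{n_1}\times\dots\times\SL_{n_r}$ with $n_i\geq2$. Up to an automorphism of this group, $V$ is a multiple of $\C^{n_1}\otimes\dots\otimes\C^{n_r}$. We will use coordinate splittings $\C^{n_i}=A_i\oplus B_i$ and put $p_i=\dim A_i/n_i$. The involution $s_i$ acting by $-1$ on $A_i$ and by $1$ on $B_i$ belongs to $T\cdot\C^*$.

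Suppose that $r\geq2$ and $e=\gcd(n_1,n_2)>1$. Take $p_1=p_2=1/e$. The fixed space of $s_1s_2$ has dimension $v\,(1+(e-1)^2)/e^2\geq v/2$. It is balanced by Lemma \ref{l.balanced}, because $(p_1,p_2)$ lies inside the segment joining $(0,0)$ to $(1,1)$. This is excluded.

Suppose that $r\geq3$. Take $\dim A_i=\lfloor n_i/2\rfloor$ for $i=1,2,3$, so that $1/3\leq p_i\leq1/2$. The fixed space of $s_1s_2s_3$ has dimension
$$\frac v2\big(1+(1-2p_1)(1-2p_2)(1-2p_3)\big)\geq\frac v2.$$
By Lemma \ref{l.balanced}, it is balanced if $(p_1,p_2,p_3)$ lies inside the tetrahedron with vertices $(0,0,0)$, $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. The barycentric coordinates of this point are $1-\frac12(p_1+p_2+p_3)$ and the three numbers $\frac12(p_i+p_j-p_k)$ with $\{i,j,k\}=\{1,2,3\}$. They are all positive, so this case is excluded too.

Hence $r=1$, or $r=2$ and $n_1,n_2$ are coprime.
\end{proof}

By Propositions \ref{p.inequality}, \ref{p.half} and \ref{p.kronecker}, if $Y$ contains a smooth complete intersection whose canonical bundle is not ample, then $(H,V)$ belongs to the list of Theorem \ref{t.main}, except possibly for the bound on $m_1-m_2$.

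\section{The four series and their Brauer groups}

We now go through the four series, which will finish the proof of Theorem \ref{t.main}. The descriptions of the quotients in cases (ii)--(iv) come from the first fundamental theorem for the classical groups (cf. \cite{PV}). In these cases hyperplane sections have degree $2$, and general ones intersect transversally on $Y^\circ$ by Bertini's theorem.

\subsection{Kronecker modules}

In case (i), $V$ is the space of representations of dimension $(a,b)$ of the quiver with two vertices and $m$ parallel arrows, and $G=(\GL_a\times\GL_b)/\C^*$. As $a$ and $b$ are coprime, every semistable representation is stable and has only scalar endomorphisms \cite{K}. Thus $Y=Y^\circ$, and $Y$ itself is Fano by Lemma \ref{l.canonical}.

\subsection{Pfaffian varieties}

In case (ii), $Y\subset\BP(\wedge^2\C^m)$ is the locus of forms of rank at most $4$. A point of $V$ over a form of rank $4$ is a family of vectors spanning $\C^4$. So every point of such a fiber has a trivial stabilizer, and the fiber lies in $V^\circ$. Hence $Y\setminus Y^\circ\subset\Gr(2,m)$, which has dimension $2m-4$. The intersection of $2m-3$ general hyperplanes avoids it. Since $2(2m-3)<4m$, we obtain a Fano manifold of dimension $2m-8$. For $m=7$, linear sections of this Pfaffian variety appear in \cite{R}.

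\subsection{Joins of Grassmannians}

Let $V=A^{\oplus m_1}\oplus B^{\oplus m_2}$ with $m_1\geq m_2$. Then $Y$ is the join of $\Gr(2,m_1)$ and $\Gr(2,m_2)$; see \cite{KP} for linear sections of joins. The set $Y\setminus Y^\circ$ is the union of the two Grassmannians. At least $2m_1-3$ divisors are needed to avoid it, and this number of general hyperplanes is enough. The smallest value of $\sum_id_i-v$ is therefore
$$2(2m_1-3)-2(m_1+m_2)=2(m_1-m_2-3),$$
and it is attained by a smooth complete intersection of dimension $2m_2-4$. By Lemma \ref{l.canonical}, a Fano one exists if and only if $m_1-m_2\leq2$. For $m_1-m_2=3$ we get a trivial canonical bundle.

\subsection{Double symmetric determinantal loci}

Case (iv) is due to Ottem and Rennemo \cite{OR}, and we recall their argument. The variety $Y$ is finite over the locus of quadratic forms of rank at most $4$ in $\BP(S^2\C^m)$. An element of $G$ which fixes a nondegenerate $3$-dimensional subspace of $\C^4$ pointwise is trivial. So $Y\setminus Y^\circ$ lies over the forms of rank at most $2$, and has dimension at most $2m-2$. The intersection of $2m-1$ general hyperplanes avoids it. Since $2(2m-1)<4m$, this intersection is a Fano manifold, of dimension $2m-6$. Theorem \ref{t.main} is proved.

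\subsection{Torsion in the third cohomology group}

The next proposition follows the computation made in \cite{OR} for $\SO_4$. We need the Lefschetz theorem of Goresky and MacPherson \cite{GM} (Part II, 1.2) in the following form. Let $\phi:M\to\BP^N$ be a morphism with finite fibers from a smooth connected variety, let $\Lambda\subset\BP^N$ be a linear subspace of codimension $c$, and let $\Lambda_\delta$ be its $\delta$-neighborhood. Then for small $\delta>0$, the map $\pi_i(\phi^{-1}(\Lambda_\delta))\to\pi_i(M)$ is an isomorphism for all $i<\dim M-c$.

\begin{proposition}\label{p.topology}
A smooth complete intersection $X\subset Y$ of dimension at least $3$ is simply connected, and $H_2(X,\Z)\simeq\Z\oplus\pi_1(H)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.regular}, $V^\circ$ is $2$-connected. The homotopy sequence of $V^\circ\to Y^\circ$ shows that $Y^\circ$ is simply connected and that $\pi_2(Y^\circ)\simeq\pi_1(G)$. Since $G/H\simeq\C^*$, we have $\pi_1(G)\simeq\Z\oplus\pi_1(H)$.

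Raise the $c$ equations of $X$ to powers of one sufficiently divisible degree. Add invariants of the same degree until there is no common zero on $Y$. This defines a finite morphism $\phi:Y\to\BP^N$ such that $X=\phi^{-1}(\Lambda)$ as a set, for a coordinate subspace $\Lambda$ of codimension $c$. As $\phi$ is proper and $X\subset Y^\circ$, for small $\delta$ the neighborhood $\phi^{-1}(\Lambda_\delta)$ is contained in $Y^\circ$ and deformation retracts onto $X$. The Lefschetz theorem for $M=Y^\circ$ gives $\pi_i(X)\simeq\pi_i(Y^\circ)$ for $i\leq2$. We conclude by the Hurewicz theorem.
\end{proof}

By the universal coefficient theorem, the torsion subgroup of $H^3(X,\Z)$ is isomorphic to that of $H_2(X,\Z)$, hence to $\pi_1(H)$. The group $H$ is simply connected in cases (i), (ii) and (iii) of Theorem \ref{t.main}, while $\pi_1(\SO_4)=\Z/2$. This proves Theorem \ref{t.torsion}.

\end{document}
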